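# A one-page proof of the Bayesian Cramér–Rao bound for log-concave priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aras, Lee, Pananjady and Courtade bounded the mutual information between a parameter with a log-concave prior and an observation, in terms of the prior variance and the Fisher information of the model. The hard part of their proof is a long fixed-point analysis of a Gaussian perturbation of the prior. We replace that analysis by one change of variables and Jensen's inequality. The resulting proof is a page long and has no case distinctions. It also gives a stronger bound, which is an equality in the Gaussian model at every signal-to-noise ratio.

## 1. Setting and results

Let $\Omega\subseteq\mathbb R^n$ be open and convex, possibly all of $\mathbb R^n$. Let $\pi(dy)=e^{-V(y)}dy$ be a probability measure on $\Omega$, with $V:\Omega\to\mathbb R$. We call $\pi$ *$K$-log-concave* if
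$$U(y):=V(y)-\tfrac K2|y|^2$$
is convex. For smooth $V$ this means $\operatorname{Hess}V\ge K\,\mathrm I_n$. Uniform measures on convex bodies are included, with $K=0$.

Let $f(\,\cdot\,;y)$, $y\in\Omega$, be probability densities with respect to a $\sigma$-finite measure $\lambda$. We take $f$ to be weakly differentiable in $y$, with $f$ and $\nabla_yf$ jointly measurable. As in [1], we assume
$$\int\nabla_y f(x;y)\,\lambda(dx)=0\qquad\text{for a.e. }y.\tag{R}$$

Draw $\theta\sim\pi$ and then $X\sim f(\,\cdot\,;\theta)$. The density of $X$ is $\bar f(x)=\int f(x;y)\,\pi(dy)$. The mutual information and the score are
$$I(\theta;X)=\mathbb E\log\frac{f(X;\theta)}{\bar f(X)},\qquad S=\frac{\nabla_y f(X;\theta)}{f(X;\theta)}.$$
Since $\nabla_yf=0$ a.e. on $\{f=0\}$, condition (R) says that $\mathbb E[S\mid\theta]=0$. Put
$$P=\tfrac1n\,\mathbb E|\theta-\mathbb E\theta|^2,\qquad J=\tfrac1n\,\mathbb E|S|^2,\qquad R=\sqrt{(KP)^2+JP}.$$
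Thus $nJ$ is the Fisher information of the model, averaged over the prior. When $K\ge0$, $P$ is automatically finite. Finally, for $t\ge0$ let
$$\phi(t):=\min_{0<r\le1}\,(rt-\log r)=\begin{cases}t,&0\le t\le1,\\ 1+\log t,&t\ge1.\end{cases}\tag{1}$$

**Theorem A** (Aras–Lee–Pananjady–Courtade [1, Theorem 2]). *If $\pi$ is $K$-log-concave with $K\ge0$ and (R) holds, then*
$$I(\theta;X)\le n\,\phi(R-KP).$$

Our argument proves this together with the following stronger statement.

**Theorem B.** *If $\pi$ is $K$-log-concave for some $K\in\mathbb R$, $P<\infty$, and (R) holds, then*
$$I(\theta;X)\le n\,\big(\phi(R)-KP\big).$$

### Previous work

Theorem A is a counterpart of Efroimovich's entropic van Trees inequality [4] that does not involve the Fisher information of the prior. Lee and Courtade [8] apply it to generalized linear models, and Lee's thesis [7] develops this line of work. Related but different inequalities appear in [5] and, for a scalar parameter, in [6]. The simplest proof of Theorem A that I know is the original one. (Of [7] I have consulted only the abstract.)

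That proof applies the Bakry–Émery inequality to the measure proportional to $e^{-\delta|y-m_\delta|^2/2}\pi(dy)$. The centre $m_\delta$ is defined implicitly, as the barycentre of this same measure. The main work, which fills the appendix of [1], is to bound the normalizing constant. It proceeds by:

1. constructing $m_\delta$ with the Banach fixed-point theorem, using the Brascamp–Lieb inequality and its equality cases;
2. showing that $m_\delta$ maximizes the normalizing constant;
3. proving that $\delta\mapsto m_\delta$ is locally Lipschitz, using Borell's moment inequality and exponential integrability;
4. deriving and integrating a differential inequality in $\delta$.

A two-case optimization then produces a complicated function $\psi$, which is compared with $\phi$ using $KP\le1$.

### What is new

We keep from [1] the idea of applying a logarithmic Sobolev inequality to the posterior, with a Gaussian perturbation of the prior as reference measure. This is Step 1 below, and it is proved in full.

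The new ingredient is Step 2. We centre the perturbation at the *prior mean* and bound its normalizing constant by *contracting the prior towards that mean*. This replaces items 1–4 by three lines. The contraction ratio is exactly the variable $r$ in (1), so the case analysis and the function $\psi$ disappear as well. The tools of Step 2 are classical: it amounts to the Gibbs variational principle, tested on the law of $r\theta$.

## 2. The proof

We use one result beyond elementary convexity. It is also used in [1].

**Bakry–Émery inequality** ([2]; see [3, Proposition 3.1] for convex domains and nonsmooth potentials). *Let $\mu$ be a $c$-log-concave probability measure on $\Omega$, with $c>0$. Every weakly differentiable probability density $g$ with respect to $\mu$ satisfies*
$$\int g\log g\,d\mu\le\frac1{2c}\int\frac{|\nabla g|^2}{g}\,d\mu .\tag{2}$$

(The inequality is often stated for $g=u^2$ with $u$ smooth. The density of $\mu$ is locally bounded above and below on $\Omega$, so smooth functions are dense in $W^{1,2}(\Omega,\mu)$. Fatou's lemma then gives the form above.)

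**Proof of Theorems A and B.** We may assume $J<\infty$. Translations preserve $K$-log-concavity, so we may also assume $\mathbb E\theta=0$. Then $0\in\Omega$ and $\mathbb E|\theta|^2=nP$. Let $v$ be a subgradient of $U$ at $0$, so that $U(y)\ge U(0)+v\cdot y$.

Fix $c>0$ and $0<r\le1$. Define a $c$-log-concave probability measure on $\Omega$ by
$$\mu(dy)=\frac1Z\,e^{-U(y)-c|y|^2/2}\,dy,\qquad Z=\int_\Omega e^{-U(y)-c|y|^2/2}\,dy .$$
The affine lower bound on $U$ shows that $Z<\infty$. The prior has density $h(y)=Z\,e^{(c-K)|y|^2/2}$ with respect to $\mu$.

**Step 1: apply (2) to the posterior.** Given $X=x$, the parameter has density $g_x(y)=h(y)f(x;y)/\bar f(x)$ with respect to $\mu$. Apply (2) to $g_x$ and average over $X$:
$$\mathbb E\log g_X(\theta)\le\frac1{2c}\,\mathbb E\,|\nabla\log g_X(\theta)|^2 .$$
Here $\nabla\log g_X(\theta)=S+\nabla\log h(\theta)$. The two summands are orthogonal in $L^2$, because $\mathbb E[S\mid\theta]=0$. Hence
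$$I(\theta;X)+\mathbb E\log h(\theta)\le\frac1{2c}\Big(\mathbb E|S|^2+\mathbb E|\nabla\log h(\theta)|^2\Big).\tag{3}$$
Inserting the formula for $h$ gives
$$I(\theta;X)+\log Z+\frac{(c-K)\,nP}{2}\le\frac{nJ+(c-K)^2\,nP}{2c}.\tag{4}$$

**Step 2: bound $Z$ by contraction.** By convexity, $r\Omega\subseteq\Omega$ and
$$U(y)-U(ry)\ge(1-r)\big(U(y)-U(0)\big)\ge(1-r)\,v\cdot y .$$
Restrict the integral defining $Z$ to $r\Omega$ and rescale. Since $\pi(dy)=e^{-U(y)-K|y|^2/2}dy$, we get
$$Z\ \ge\ r^n\int_\Omega e^{-U(ry)-cr^2|y|^2/2}\,dy\ \ge\ r^n\,\mathbb E\exp\Big((1-r)\,v\cdot\theta+\frac{K-cr^2}{2}\,|\theta|^2\Big).$$
Jensen's inequality and $\mathbb E\theta=0$ now give
$$\log Z\ge n\log r+\frac{(K-cr^2)\,nP}{2}.\tag{5}$$

**Step 3: combine.** Substitute (5) into (4) and expand $(c-K)^2$:
$$\frac{I(\theta;X)}{n}\le\frac{J+K^2P}{2c}+\frac{c\,r^2P}{2}-\log r-KP.\tag{6}$$
The infimum over $c>0$ of the sum of the first two terms is $\sqrt{(J+K^2P)\,r^2P}=rR$. Therefore
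$$\frac{I(\theta;X)}{n}\le rR-\log r-KP\qquad\text{for all }0<r\le1.\tag{7}$$
By (1), minimizing over $r$ gives Theorem B.

If $K\ge0$, then $KP\ge rKP$, so the right side of (7) is at most $r(R-KP)-\log r$. Minimizing this over $r$ gives Theorem A. $\blacksquare$

## 3. Remarks

Nothing in this section is needed for the proof. Write $a=KP$ and $b=JP$.

**1. Theorem B is strictly stronger, and exact for Gaussians.** If $K>0$ and $R>1$, then
$$\phi(R)-\phi(R-a)=\int_{R-a}^R\min(1,1/t)\,dt<a,$$
so Theorem B strictly improves Theorem A.

Take $\theta\sim N(0,P\,\mathrm I_n)$ and $X=\theta+W$, with $W\sim N(0,\sigma^2\mathrm I_n)$ independent of $\theta$. Then $K=1/P$, $J=1/\sigma^2$ and $R=\sqrt{1+P/\sigma^2}$. Theorem B reads
$$I(\theta;X)\le\frac n2\log\Big(1+\frac P{\sigma^2}\Big),$$
which is an equality for all $P$ and $\sigma$. Theorem A is strict in every one of these cases.

**2. The finer bound in [1] also follows.** For $K\ge0$, the proof in [1] establishes
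$$\frac{I(\theta;X)}n\le B(t):=\frac{b-at}{2(a+t)}+\frac{\phi(t)}2\qquad(t=\delta P>0).$$
Its function $\psi(a,b)$ is the value of $B$ at a particular $t$. In (6), choose $c=(a+t)/P$ and $r^2=\min(1,1/t)$. The right side becomes
$$\frac{b-at}{2(a+t)}+\frac{tr^2-\log r^2}{2}-\frac{a(1-r^2)}2=B(t)-\frac{a(1-r^2)}2\le B(t).$$
Thus $\phi(R)-a\le B(t)$ for every $t>0$, and the shorter proof loses nothing.

**3. Relation to the other results of [1].** Inequality (3) is Theorem 1 of [1] for our reference measure. Step 1 is their argument in probabilistic notation, and we claim no novelty for it.

For log-concave $\pi$, take $K=0$ and $c=\delta$ in (5) and optimize over $r$. This gives
$$-\log\int e^{-\delta|y-\mathbb E\theta|^2/2}\,\pi(dy)\le\frac n2\,\phi(\delta P).$$
This is the estimate of Proposition 1(ii) in [1], with the explicit point $\mathbb E\theta$ in place of $m_\delta$. The authors describe the proof of that proposition as "the most arduous part of the argument".

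The inequality $KP\le1$, an input in [1], is here a consequence. With $J=0$ and $K\ge0$, Theorem B gives $a\le\phi(a)$, which forces $a\le1$.

**4. Priors that are not log-concave.** Theorem B allows $K<0$. It therefore applies, for example, whenever $\Omega$ is bounded and $V$ is $C^2$ on a neighbourhood of $\overline\Omega$. Such priors may be multimodal. For $K<0$ the bound does not vanish as $J\to0$, but it still grows like $\frac n2\log J$ as $J\to\infty$.

## References

[1] E. Aras, K.-Y. Lee, A. Pananjady and T. A. Courtade, *A family of Bayesian Cramér–Rao bounds, and consequences for log-concave priors*, arXiv:1902.08582 (2019).

[2] D. Bakry and M. Émery, *Diffusions hypercontractives*, Séminaire de Probabilités XIX, Lecture Notes in Mathematics 1123, Springer (1985), 177–206.

[3] S. G. Bobkov and M. Ledoux, *From Brunn–Minkowski to Brascamp–Lieb and to logarithmic Sobolev inequalities*, Geometric and Functional Analysis 10 (2000), 1028–1052.

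[4] S. Yu. Efroimovich, *Information contained in a sequence of observations*, Problemy Peredachi Informatsii 15 (1979).

[5] A. Eskenazis and Y. Shenfeld, *Intrinsic dimensional functional inequalities on model spaces*, arXiv:2303.00784 (2023).

[6] W. Górecki, X. Lu, C. Macchiavello and L. Maccone, *Mutual information bounded by Fisher information*, arXiv:2403.10248 (2024).

[7] K.-Y. Lee, *New Information Inequalities with Applications to Statistics*, PhD thesis, University of California, Berkeley, Technical Report UCB/EECS-2022-37 (2022).

[8] K.-Y. Lee and T. A. Courtade, *Linear models are most favorable among generalized linear models*, arXiv:2006.05492 (2020).
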